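\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newenvironment{definition}{\medskip\noindent\textbf{Definition.} }{\medskip}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Identification in the Random Utility Model on Limited Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when a random utility representation is unique if choice is observed from only some menus. A collection of menus is as informative as complete data, for every population with at most $m$ preference types, if and only if it contains all menus of size at most $\log_2 m+2$. For smaller menus there is a sharp divide between pairs and triples. If all menus of size at most $k\geq 3$ are observed, every representation is confined to an observable graph with $n\exp(O(m^{1/j}))$ edges, where $n$ is the number of alternatives and $j=\lfloor (k-1)/2\rfloor$. This graph characterizes uniqueness and yields sharp counterfactual bounds. Under the exponential time hypothesis, no test of uniqueness improves on the exponent $m^{1/j}$, for any fixed $k$. If only pairs are observed, deciding uniqueness is coNP-complete already for twenty types.
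\end{abstract}

\section{Introduction}

An analyst who observes choice frequencies would like to learn the distribution of preferences behind them. In the random utility model of \citet{BM} this is not always possible \citep{Fishburn}, and \citet{T22} determines exactly when it is. The data define a flow on the lattice of menus, and the representation is unique unless two paths of this flow merge and then separate. The flow, however, is computed from choice on every subset of the $n$ alternatives. Actual studies observe a vanishing fraction of these menus, and usually small ones. Turansick leaves identification on such limited domains as an open problem.

The problem is different in kind. With menus missing, the flow is itself unknown, and it has $n2^{n-1}$ edges. Nor is it obviously helpful to know that the data have a representation with few preference types, since a rival representation may have any number of types. Throughout, we ask for uniqueness among all distributions over preferences, and we impose no genericity on types or weights.

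Our first result applies to an arbitrary collection of menus. Suppose that the smallest unobserved menu has $g$ alternatives. If a population has fewer than $2^{g-2}$ types, the missing menus cost nothing and the complete data criterion remains valid. For every incomplete collection, the criterion fails for some population with exactly $2^{g-2}$ types.

Our second result goes past this threshold. Once choice from pairs and triples is observed, the data rule out almost all of the lattice. If some representation has $m$ types, then all representations live on a subgraph with at most $ne^{m}$ edges, which can be computed from the data alone. With all menus of size at most $2j+1$, the bound falls to $n\exp(jm^{1/j})$. Existence, uniqueness, and the sharp bounds on choice from any unobserved menu can be read from this subgraph. For a fixed number of types, all three questions are therefore answered in time polynomial in the size of the data.

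Our third result shows that this cannot be improved. For each fixed menu size of at least three, the exponent $m^{1/j}$ is optimal under the exponential time hypothesis. Triples are also indispensable. If the analyst observes every pair and nothing else, deciding uniqueness is coNP-complete even when she is handed a representation with twenty types.

Section 2 sets out the model and gives an example of what a missing menu can hide. Section 3 states the three results, and Section 4 discusses measurement error and what remains open. Proofs are in the appendix. We first place the results in the literature.

\subsection{Related Literature}
With complete data, \citet{Falmagne} characterizes the model and \citet{Fiorini} recasts the characterization as a flow problem. \citet{T22} characterizes uniqueness, \citet{DS} relate it to adjacency in the associated polytope, and \citet{CT} describe the identified set by swaps of preferences. On limited domains, existence and counterfactual bounds are given by linear programs \citep{MR,Manski,KS,T25}. In general these programs have exponential size, and testing the model is NP-hard; see \citet{CSZ}.

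A second literature studies populations with few types. \citet{FJS} recover the sparsest representation under conditions on its support and weights. \citet{CKT} recover the choice probabilities from $O(mn)$ menus, which are selected adaptively and may be large. \citet{MW} show that groups of $\lfloor\log_2m\rfloor+1$ comparisons, observed jointly for the same agent, identify a mixture of $m$ rankings. We observe only one choice per agent. Without a bound on the number of types, menus of size of order $\sqrt n$ are needed even for approximate prediction \citep{CGKPT}. For binary menus, uniqueness with two types is the adjacency problem solved by \citet{Young}. Hardness with a fixed number of rankings is known for the different problem of Kemeny aggregation \citep{Madarasi,Peters}.

Several of our tools are borrowed. The first half of Theorem 1 applies a lemma of \citet{Kahle}. Theorem 2 uses moment matrices \citep{Laurent} and a rank bound of the kind proved by \citet{KeS}. Theorem 3 uses the theorem of \citet{Barrington}, the small sample spaces of \citet{ABI}, and masking ideas from cryptography \citep{Kilian,ISW}. \citet{BG} use related masking to prove hardness of a quantum marginal problem.

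\section{The Random Utility Model and a Missing Menu}

Let $X$ be a set of $n$ alternatives and let $\Pi$ be the set of linear orders on $X$. For $\pi\in\Pi$, let $L_\pi(x)$ be the set of alternatives ranked strictly below $x$. The \emph{types} of a distribution $\nu\in\Delta(\Pi)$ are the orders in its support. A \emph{menu} is a non-empty subset of $X$. A \emph{domain} $\D$ is a collection of menus, which by convention includes the singletons. We write $\D_k$ for the domain of all menus with at most $k$ elements. The data consist of a distribution $P_A$ on $A$ for each $A\in\D$.

\begin{definition}
A distribution $\nu$ \emph{represents} the data if $P_A(x)=\nu\{\pi: A\setminus\{x\}\subseteq L_\pi(x)\}$ whenever $x\in A\in\D$. Two distributions \emph{agree on} $\D$ if they represent the same data. We call $\nu$ \emph{unique on} $\D$ if no other distribution agrees with it on $\D$.
\end{definition}

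The \emph{probability flow diagram} has a node for each subset of $X$ and, for each $x\in B$, an edge $(x,B)$ from $B$ to $B\setminus\{x\}$. An order corresponds to the path from $X$ to $\emptyset$ that deletes alternatives from best to worst. A \emph{flow} is a non-negative weighting of the edges that sends one unit out of $X$ and is conserved at all nodes other than $X$ and $\emptyset$. Each $\nu$ induces the flow
\[
q_\nu(x,B)=\nu\{\pi:L_\pi(x)=B\setminus\{x\}\},
\]
and path decomposition shows that every flow is induced by some $\nu$ \citep{Fiorini}. The distribution $\nu$ represents the data if and only if $q=q_\nu$ satisfies
\begin{equation}\label{data}
P_A(x)=\sum_{B\supseteq A}q(x,B)\qquad\text{for all }x\in A\in\D .
\end{equation}
When $\D$ contains every menu, M\"obius inversion recovers $q$ from \eqref{data}.

\begin{definition}
A flow \emph{branches} if some node has two positive incoming edges, and from this node one can reach, along zero or more positive edges, a node with two positive outgoing edges.
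\end{definition}

In these terms, Theorem 1 of \citet{T22} says that \emph{a flow is induced by exactly one distribution if and only if it does not branch}. A missing menu creates a second kind of non-uniqueness, which involves no branching at all.

\begin{example}[One Missing Menu]\label{ex}
Let $X=\{a,b,c,d\}$, and write orders from best to worst. Let $\nu_1$ and $\nu_2$ be uniform on
\[
\{abcd,\ cbad,\ dbac,\ cdab\}\qquad\text{and}\qquad\{bacd,\ cabd,\ dabc,\ cdba\}.
\]
Neither flow branches, so each distribution is unique given complete data. Yet they agree on every menu except $X$. From $X$, the alternative $a$ is chosen with probability $1/4$ under $\nu_1$ and is never chosen under $\nu_2$.
\end{example}

The example needs four types to hide a menu of size four. We show next that this is as economical as possible.

\section{Characterizing Uniqueness on a Limited Domain}

We begin by determining how far the complete data criterion reaches.

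\begin{theorem}\label{t1}
Suppose that $\D$ omits some menu, and let $g$ be the size of a smallest omitted menu.
\begin{enumerate}
\item If $\nu$ has fewer than $2^{g-2}$ types, then every distribution that agrees with $\nu$ on $\D$ agrees with it on all menus. In particular, $\nu$ is unique on $\D$ if and only if $q_\nu$ does not branch.
\item There is a $\nu$ with exactly $2^{g-2}$ types that is unique given complete data but is not unique on $\D$.
\end{enumerate}
\end{theorem}

The idea is that menus containing $x$ reveal moments of the random set $L_\pi(x)$. Two distributions of a random set can share their low moments only by offsetting each other many times, and each additional moment doubles the number of sets required. Part 2 extends Example \ref{ex} to any missing menu.

Theorem \ref{t1} settles a design question. A domain loses no information about any population with at most $m$ types if and only if it contains every menu of size at most $\lfloor\log_2m\rfloor+2$. The number of alternatives plays no role, and no collection of large menus substitutes for a single missing small one.

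We now allow more types than this. Fix $j\geq1$ and suppose that $\D\supseteq\D_{2j+1}$. For $x\in X$, consider the observable matrix
\[
H_x(S,T)=P_{S\cup T\cup\{x\}}(x),
\]
whose rows and columns are the subsets of $X\setminus\{x\}$ with at most $j$ elements. For $L\subseteq X\setminus\{x\}$, let $u(L)$ be the vector with the same index set and coordinates $u_S(L)=\mathbf 1\{S\subseteq L\}$.

\begin{definition}
The \emph{rank} of the data is $R=\max_x\operatorname{rank}H_x$. An edge $(x,B)$ is \emph{admissible} if $u(B\setminus\{x\})$ lies in the column space of $H_x$. A flow is \emph{feasible} if it vanishes off the admissible edges and satisfies \eqref{data}.
\end{definition}

\begin{theorem}\label{t2}
Fix $j\geq 1$ and suppose that $\D\supseteq\D_{2j+1}$.
\begin{enumerate}
\item A distribution $\nu$ represents the data if and only if $q_\nu$ is feasible. The data have a unique representation if and only if there is exactly one feasible flow and this flow does not branch.
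\item There are at most $n\exp(jR^{1/j})$ admissible edges, and $R$ is at most the number of types of any representation.
\item Given rational data, in time $\exp(O(R^{1/j}))$ times a polynomial in the length of the data, one can find a representation or show that none exists, decide uniqueness, and compute the sharp bounds on $P_B(x)$ for any unobserved menu $B$.
\end{enumerate}
\end{theorem}

To see the idea, take $j=1$. Suppose that in one representation the indicators of the events ``$y$ is below $x$'' satisfy a linear relation. The residual of this relation has mean zero and variance zero. Pairs reveal the mean and triples reveal the variance, so the relation holds in every other representation as well. A population with $m$ types satisfies all but $m$ dimensions' worth of such relations, and a space of dimension $m$ contains few binary vectors. Larger menus let us repeat the argument with polynomial relations of degree $j$.

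The analyst need not know the number of types, since $R$ is observable. Nor need she restrict attention to sparse representations, since the data impose the restriction on her behalf.

Our last main result shows that both the hypothesis and the bound of Theorem \ref{t2} are tight. Let $\textsc{Unique}_k$ be the following problem: given $X$ and a distribution $\nu$, listed as $m$ types with rational weights, decide whether $\nu$ is unique on $\D_k$. The \emph{exponential time hypothesis} (ETH) asserts that satisfiability of 3-CNF formulas in $t$ variables cannot be decided in time $2^{o(t)}$ \citep{IP}.

\begin{theorem}\label{t3}
\leavevmode
\begin{enumerate}
\item $\textsc{Unique}_2$ is coNP-complete, even when $\nu$ is uniform on twenty types.
\item Fix $k\geq3$ and let $j=\lfloor(k-1)/2\rfloor$. Then $\textsc{Unique}_k$ is coNP-complete. It can be solved in time $2^{O(m^{1/j})}$ times a polynomial in the input length. Unless ETH fails, it cannot be solved in time $2^{o(m^{1/j})}$ times such a polynomial.
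\end{enumerate}
\end{theorem}

The proof writes a computation into a preference. Reading the order from top to bottom, one sees a machine check a proposed solution of a formula. We construct a population in which every type checks the same dummy solution. The observed menus force every type in any rival population to carry out a valid check too. They do not reveal which solution is being checked, because the machine's memory is masked by randomness drawn with the type. A rival population therefore exists exactly when the formula has a real solution. The difficulty is to do the masking with very little randomness, since each random bit doubles the number of types.

The same lower bounds apply to deciding whether all unobserved choice probabilities are point identified. The proof also shows, without any complexity assumption, that the exponent in Theorem \ref{t2}(2) has the right order. Finally, the value of $j$ shows that, in the worst case, passing from triples to quadruples leaves the exponent unchanged, while passing to menus of size five lowers it from $m$ to $\sqrt m$.

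\section{Discussion}

The results above treat choice probabilities as known, and the rank of a matrix is sensitive to small errors. The confinement to a small graph is not.

\begin{theorem}\label{t4}
Let $\nu$ have $m$ types. There is a set of at most $n2^m$ edges with the following property. If the choice probabilities of $\nu'$ on $\D_3$ are each within $\delta$ of those of $\nu$, then $\nu'$ puts weight at least $1-4(m+1)^2n^2\delta$ on orders whose paths use only these edges.
\end{theorem}

The required accuracy is thus polynomial in $m$ and $n$, and it does not depend on how rare the rarest type is.

\citet{T22} also asks whether greedily removing paths from the flow, in every possible sequence, produces all extreme points of the set of representations. It does not. Take three pairs of alternatives, rank the pairs in a fixed sequence, and let each pair be ordered either way with probability $1/2$. The representations are the distributions on $\{0,1\}^3$ with uniform marginals. Every positive edge has weight $1/2$, so greedy removal always returns two complementary points. The uniform distribution on $\{000,011,101,110\}$ is also extreme, because these four points are affinely independent.

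Two questions remain. We have not tried to minimize the number twenty, and the complexity of uniqueness from pairs with three types is open to us. In addition, Theorem \ref{t2} requires every menu up to a given size. Theorem \ref{t3} rules out an efficient test valid on all domains unless $\mathrm{P}=\mathrm{NP}$, but it would be useful to know which partial collections of triples are enough.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Theorem \ref{t1}}
The following is due to \citet{Kahle}. We include a short proof.

\begin{claim}\label{c1}
Let $h$ be a non-zero real function on the subsets of a finite set, and suppose that $\sum_{L\supseteq S}h(L)=0$ whenever $|S|\leq d$. Then $h$ is negative on at least $2^d$ sets.
\end{claim}

\begin{proof}
The values of $h$ sum to zero, which settles $d=0$ and shows that $h$ is non-zero on two distinct sets. Let $d\geq1$ and pick $y$ in exactly one of these two sets. Put $h_1(L)=h(L)\mathbf 1\{y\in L\}$ and $h_0=h-h_1$. The sum of $h_1$ over the supersets of $S$ is the sum of $h$ over the supersets of $S\cup\{y\}$. Hence $h_1$, and therefore $h_0$, satisfies the hypothesis with $d-1$. Both are non-zero and their supports are disjoint, so the claim follows by induction.
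\end{proof}

For part 1, let $\nu'$ agree with $\nu$ on $\D$. Fix $x$, and for $L\subseteq X\setminus\{x\}$ put
\[
h(L)=q_{\nu'}(x,L\cup\{x\})-q_\nu(x,L\cup\{x\}).
\]
If $|S|\leq g-2$, then $S\cup\{x\}\in\D$. By \eqref{data}, $h$ satisfies the hypothesis of Claim \ref{c1} with $d=g-2$. But $h$ can be negative only at the sets $L_\pi(x)$ with $\pi$ a type of $\nu$, and there are fewer than $2^{g-2}$ of these. So $h=0$ for every $x$, and $q_{\nu'}=q_\nu$. The criterion of \citet{T22} gives the remaining assertion.

For part 2, let $A$ be an omitted menu of size $g$. Choose distinct $a,b\in A$, and put $I=A\setminus\{a,b\}$ and $J=X\setminus A$. For $S\subseteq I$, consider the two orders
\[
J,\ S,\ a,\ b,\ I\setminus S\qquad\text{and}\qquad J,\ S,\ b,\ a,\ I\setminus S,
\]
where each block is listed according to a fixed enumeration of $X$. Let $\nu$ draw $S$ uniformly and use the first order if $|S|$ is even and the second if $|S|$ is odd. Let $\nu'$ do the opposite. Then $\nu\neq\nu'$, and $\nu$ has $2^{g-2}$ types.

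The two displayed orders choose differently from a menu $B$ exactly when $B$ contains $a$ and $b$ and is disjoint from $J\cup S$. So $\nu$ and $\nu'$ agree on $B$ unless $\{a,b\}\subseteq B\subseteq A$. In that case their probabilities of choosing $a$ differ by
\[
2^{-(g-2)}\sum_{S\subseteq A\setminus B}(-1)^{|S|},
\]
their probabilities of choosing $b$ differ by the opposite amount, and the others coincide. The sum vanishes unless $B=A$. Hence $\nu$ and $\nu'$ agree on $\D$.

It remains to check that $q_\nu$ does not branch. At a node containing $a$ or $b$, the set of deleted alternatives determines which was deleted last, so there is at most one positive incoming edge. A node containing neither is a subset of $I$. From there on, every positive edge deletes the first remaining element in the enumeration, so no later node has two positive outgoing edges. \qed

\subsection{Proof of Theorem \ref{t2}}
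If $\nu$ represents the data, then
\[
H_x=\sum_\pi\nu(\pi)\,u(L_\pi(x))\,u(L_\pi(x))^{\top}.
\]
A vector is in the kernel of this matrix exactly when it is orthogonal to $u(L_\pi(x))$ for every type $\pi$. The column space of $H_x$ is therefore the span of these vectors. It follows that $R$ is at most the number of types, and that $q_\nu$ vanishes off the admissible edges. So $q_\nu$ is feasible. Conversely, if $q_\nu$ is feasible then \eqref{data} holds and $\nu$ represents the data.

Every flow is induced by some distribution. Hence there is a unique representation if and only if there is a unique feasible flow and it is induced by only one distribution. The criterion of \citet{T22} now gives part 1. The next claim, applied for each $x$, completes part 2.

\begin{claim}\label{c2}
Let $\mathcal L$ be a family of subsets of a finite set $Y$. If the vectors $(u_S(L))_{|S|\leq j}$, $L\in\mathcal L$, span a space of dimension at most $R$, then $|\mathcal L|\leq\exp(jR^{1/j})$.
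\end{claim}

\begin{proof}
For every $S\subseteq Y$, regard $u_S(L)=\mathbf 1\{S\subseteq L\}$ as a function on $\mathcal L$. These functions span all real functions on $\mathcal L$. Identify $Y$ with a set of positive integers, and order its subsets first by size and then by $\sum_{y\in S}2^y$. Call $S$ \emph{standard} if $u_S$ is not a linear combination of earlier functions. Let $f_i$ be the number of standard sets of size $i$. The standard sets index a basis, and those of size at most $j$ index a basis for the span of $\{u_S:|S|\leq j\}$. Thus
\[
|\mathcal L|=\sum_i f_i\qquad\text{and}\qquad\sum_{i\leq j}f_i\leq R.
\]

Subsets of standard sets are standard. Indeed, suppose that $u_S=\sum_Tc_Tu_T$ with every $T$ earlier than $S$, and let $y\notin S$. Multiplying by $u_{\{y\}}$ gives $u_{S\cup\{y\}}=\sum_Tc_Tu_{T\cup\{y\}}$, and each $T\cup\{y\}$ is earlier than $S\cup\{y\}$.

Let $E_i\subseteq Y^i$ consist of all orderings of the standard sets of size $i$, so that $|E_i|=i!f_i$. Deleting any one coordinate maps $E_i$ into $E_{i-1}$. The inequality of \citet{LW} bounds $|E_i|^{i-1}$ by the product of the sizes of these $i$ projections. Hence $|E_i|^{1/i}$ is non-increasing in $i\geq1$. Put $\lambda=(j!R)^{1/j}$. Then $f_i\leq\lambda^i/i!$ for $i>j$, while $\sum_{i\leq j}f_i\leq R=\lambda^j/j!$. Summing gives $|\mathcal L|\leq e^\lambda\leq\exp(jR^{1/j})$.
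\end{proof}

For part 3 we first list the admissible edges. Fix $x$. For $Y\subseteq X\setminus\{x\}$, project the column space of $H_x$ onto the coordinates $S\subseteq Y$. Let $\mathcal L_Y$ be the family of $L\subseteq Y$ for which the corresponding part of $u(L)$ lies in this projection. Membership is decided by Gaussian elimination, and $|\mathcal L_Y|\leq\exp(jR^{1/j})$ by Claim \ref{c2}. If $L\in\mathcal L_{Y\cup\{y\}}$, then $L\cap Y\in\mathcal L_Y$. We may therefore add one alternative at a time to $Y$, testing the two extensions of each set on the current list. When $Y=X\setminus\{x\}$, the list gives the admissible edges for $x$.

The feasible flows are now the solutions of a linear program with one variable for each admissible edge. If there is a solution, path decomposition turns it into a representation. Maximizing and minimizing each variable decides whether the solution is unique, and branching is checked by graph search. Finally, by part 1, the sharp bounds on $P_B(x)$ are the minimum and maximum of $\sum_{C\supseteq B}q(x,C)$ over feasible flows. All these steps take time polynomial in the length of the data and in $\exp(jR^{1/j})$. \qed

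\subsection{Proof of Theorem \ref{t3}}
The upper bound in part 2 follows from Theorem \ref{t2}, since $R\leq m$. For membership in coNP, note that the representations form a polytope defined by non-negativity and polynomially many equations. If it contains a point other than $\nu$, it has a vertex other than $\nu$. That vertex has polynomially many non-zero coordinates, each of polynomial length, and it certifies non-uniqueness. The rest of the proof establishes the lower bounds.

\medskip\noindent\textbf{Writing variables into preferences.}
A \emph{schedule} is a finite set of variables. Each variable $V$ has a finite ordered range and a time interval $[o_V,c_V]$, and all endpoints are distinct. We say that $V$ \emph{opens} at $o_V$ and \emph{closes} at $c_V$. Two variables \emph{overlap} if their intervals meet. They \emph{cross} if they overlap and neither interval contains the other.

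For each variable $V$ and each value $a$ in its range, create an alternative $e=(V,a)$. Give it an \emph{early slot} $(o_V,a)$ and a \emph{late slot} $(c_V,a)$, and order all slots lexicographically. Create further alternatives, called \emph{markers}, one between every two consecutive slots and one at each end. A choice of bits $\beta_e\in\{0,1\}$ defines a preference: put $e$ in its early slot if $\beta_e=1$ and in its late slot otherwise, and rank earlier positions higher. An assignment of values to the variables defines the bits $\beta_{(V,a)}=\mathbf 1\{V=a\}$. Distinct assignments give distinct preferences. For a distribution $\mu$ over assignments, let $\nu_\mu$ be the resulting distribution over preferences.

\begin{claim}\label{c3}
If $\nu'$ agrees with $\nu_\mu$ on $\D_2$, then $\nu'=\nu_{\mu'}$ for some $\mu'$ with the same marginals as $\mu$ on each variable and each crossing pair. If they agree on $\D_3$, the marginals also coincide on each overlapping pair.
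\end{claim}

\begin{proof}
A comparison that is unanimous under $\nu_\mu$ is unanimous under $\nu'$. So every type of $\nu'$ ranks the markers correctly, and ranks $e$ between the marker preceding its early slot and the marker following its late slot. Let $x$ be the marker following the early slot and $x'$ the marker preceding the late slot. Under $\nu_\mu$, and hence under $\nu'$, the alternative $e$ beats $x$ and $x'$ with equal probability. Since beating $x$ implies beating $x'$, no type of $\nu'$ ranks $e$ between them. Thus every type of $\nu'$ is described by bits, and $\mathbb E\beta_e$ is the same under both distributions.

Suppose that four slots occur in the order: early $e$, early $e'$, late $e$, late $e'$. Then $e'$ beats $e$ exactly when $\beta_{e'}=1$ and $\beta_e=0$, so $\mathbb E\beta_e\beta_{e'}$ is the same under both distributions. This applies to any two alternatives of the same variable. Under $\nu'$, the bits of a variable therefore have pairwise products zero and expected sum one, so exactly one of them equals one. Hence $\nu'=\nu_{\mu'}$ for some $\mu'$. The same observation applies to alternatives of crossing variables, which gives the first assertion.

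If $e$ and $e'$ belong to overlapping variables, some marker $x$ follows both early slots and precedes both late slots. It is chosen from $\{x,e,e'\}$ exactly when $\beta_e=\beta_{e'}=0$. This gives the second assertion.
\end{proof}

\begin{claim}\label{c4}
Let $k\geq2$. Suppose that $\mu$ and $\mu'$ have the same marginal on every set of pairwise overlapping variables that either has fewer than $k$ members, or has $k$ members two of which cross. Then $\nu_\mu$ and $\nu_{\mu'}$ agree on $\D_k$.
\end{claim}

\begin{proof}
Take a menu $A$ with $|A|\leq k$ and consider the variables having an alternative in $A$. A variable that opens after the first of them closes cannot affect the choice from $A$. Discard all such variables. The remaining ones overlap pairwise and determine the choice. We are done unless $A$ consists of one alternative from each of $k$ variables with nested intervals.

In that case let $e_0\in A$ belong to the innermost variable. Any other $e\in A$ beats $e_0$ exactly when $\beta_e=1$. So the choice from $A$ does not depend on the innermost variable, and it is determined by $k-1$ overlapping variables.
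\end{proof}

\medskip\noindent\textbf{The computation.}
Let $\Phi$ be a 3-CNF formula in $t$ variables. We may assume that the zero vector does not satisfy it. Call $w\in\F_2^t$ \emph{acceptable} if $w=0$ or $w$ satisfies $\Phi$.

We use the following form of the theorem of \citet{Barrington}. From a Boolean formula $\varphi(y)$ of fan-in two and depth $O(\log t)$, one can construct in time polynomial in $t$ a list of \emph{instructions} $(i_p,\gamma_p^0,\gamma_p^1)$, $p=1,\dots,\ell$, in which each $\gamma$ is a permutation of $\Z_5$. Instruction $p$ reads the bit $y_{i_p}$ and applies $\gamma_p^{y_{i_p}}$ to a \emph{state} in $\Z_5$. The composition of all instructions is the identity if $\varphi(y)=1$ and a 5-cycle otherwise. Whatever the initial state, the final state therefore equals it if and only if $\varphi(y)=1$.

Below, $w$ will be a linear function of a vector $y$ of $O(t)$ bits, and $\varphi(y)$ will say that $w$ is acceptable. This has a formula of depth $O(\log t)$.

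In each of two constructions we define a schedule of polynomial size and, for each acceptable $w$, a distribution $\mu_w$ generated by a uniform random \emph{seed}. Different $w$ give distributions with disjoint supports. We show that all the $\nu_{\mu_w}$ agree on $\D_k$, and that $\nu_{\mu_0}$ is unique on $\D_k$ when $0$ is the only acceptable vector. Thus $\nu_{\mu_0}$ is unique if and only if $\Phi$ is unsatisfiable.

A \emph{chain} is a sequence of variables, opened in order, in which consecutive members cross and no other two members overlap. The \emph{private part} of a member is the part of its interval that it shares with neither neighbor.

\medskip\noindent\textbf{Proof of part 1.}
The seed is $(r,d,\rho)\in\F_2\times\F_2\times\Z_5$, which takes twenty values. Put $y_0=r$ and $y_i=r+w_i$ for $1\leq i\leq t$, so that $w_i=y_i+y_0$. Run the instructions on $y$ from the initial state $\rho$.

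The schedule has a variable $M=\rho$, the \emph{tape variables}
\[
Y_i^p=y_i+pd\in\F_2\qquad(0\leq i\leq t,\ 0\leq p\leq\ell),
\]
and one chain. The chain is built as follows, and every opening or closing mentioned takes place in the private part of the member being described.
\begin{enumerate}
\item The first member is $Z=(r,d,\rho)$. Open $M$ and then $Y_0^0$.
\item The next member is a \emph{relay} $(d,\rho)$. Open $Y_1^0,\dots,Y_t^0$.
\item For $p=1,\dots,\ell$, go through the indices $i$ in the reverse of the order in which the $Y_i^{p-1}$ were opened. For each $i$, add two members. The first is a \emph{copier} $(d,z,Y_i^{p-1})$, where $z$ is the state in the preceding relay. In it, close $Y_i^{p-1}$ and open $Y_i^p$. The second is a relay $(d,z')$. Here $z'=\gamma_p^{y_i}(z)$ if $i=i_p$, and $z'=z$ otherwise.
\item In the last relay, close the $Y_i^\ell$ in the reverse of the order in which they were opened, and then close $M$.
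\end{enumerate}
This defines $\mu_w$. Since $y_i=Y_i^{p-1}+(p-1)d$, the value of a copier determines the values of both neighboring relays and of the two tape variables that close and open in it. The rule by which it does so does not involve $w$.

Tape variables with the same superscript are nested. Those whose superscripts differ by two or more do not overlap, and $M$ contains them all. The crossing pairs are therefore of three kinds:
\begin{enumerate}
\item[(a)] consecutive members of the chain;
\item[(b)] $M$ or a tape variable, with the member in which it opens or closes;
\item[(c)] certain pairs $Y_i^{p-1},Y_{i'}^p$.
\end{enumerate}

We check that each crossing pair has a distribution that is the same for all acceptable $w$. For any state $z$ in the run and any tape variable $Y$, the triple $(d,z,Y)$ is uniform on $\F_2\times\Z_5\times\F_2$. This is because $(d,Y)$ is uniform and, given $(r,d)$, the state $z$ is the image of $\rho$ under a permutation. This covers all pairs involving a copier, and all pairs consisting of a relay and a tape variable. The pairs involving $Z$ or $M$ are fixed functions of the seed, since the last relay is $(d,\rho)$ when $w$ is acceptable. A pair of kind (c) is $(r+(p-1)d,\ r+pd)$ plus a constant vector, so it is uniform on $\F_2^2$. Every variable belongs to a crossing pair. By Claim \ref{c4}, all the $\nu_{\mu_w}$ agree on $\D_2$.

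Now suppose that only $0$ is acceptable, and let $\nu'$ agree with $\nu_{\mu_0}$ on $\D_2$. Write $\nu'=\nu_{\mu'}$ as in Claim \ref{c3}. The following relations hold surely under $\mu_0$:
\begin{itemize}
\item $Z$ determines $M$, $Y_0^0$, and the first relay as described;
\item each copier determines its two relays and its two tape variables as described;
\item the state in the last relay equals $M$.
\end{itemize}
Each relation concerns a crossing pair, so all of them hold surely under $\mu'$. Every assignment in the support of $\mu'$ is then a correct run on the input $y=(Y_i^0)_i$ that returns to its initial state. Hence $(y_i+y_0)_{i\geq1}$ is acceptable, and so it is zero. The assignment is thus the one that $\mu_0$ associates with its value of $Z$. Since $Z$ has the same marginal under both distributions, $\mu'=\mu_0$. This proves part 1.

\medskip\noindent\textbf{Proof of part 2.}
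Fix $k\geq3$, and note that $k-1\leq2j+1$. Constants below may depend on $k$.

Let $Q$ be the least power of two with $Q\geq t+1+j\log_2Q$, so that $Q=O(t)$. Following \citet{ABI}, regard the vectors
\[
(1,a,a^3,\dots,a^{2j-1}),\qquad a\in\F_Q,
\]
as vectors over $\F_2$. Any $2j+1$ of them are linearly independent. To see this, suppose that the vectors indexed by a non-empty set sum to zero. Squaring shows that the power sums of this set vanish in all degrees $0,\dots,2j$. By the Vandermonde determinant, the set has more than $2j+1$ elements.

The span of these vectors has dimension $s\leq1+j\log_2Q$, so $2^s=O(t^j)$. Choose among them a basis $h_1,\dots,h_s$ and $t$ further vectors $h_{s+1},\dots,h_{s+t}$, and write all of them in this basis. For $\sigma\in\F_2^s$ and $w\in\F_2^t$, put
\[
y_i=\sigma_i\quad(1\leq i\leq s),\qquad y_{s+i}=\langle h_{s+i},\sigma\rangle+w_i\quad(1\leq i\leq t).
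\]
The map $(\sigma,w)\mapsto y$ is a linear bijection. For fixed $w$ and uniform $\sigma$, any $k-1$ coordinates of $y$ are jointly uniform.

The seed is $(\sigma,\rho)$, where $\rho=(\rho_1,\dots,\rho_k)\in\Z_5^k$. It takes $2^s5^k=O(t^j)$ values. Call the $y_i$ and the $\rho_i$ \emph{registers}. The run starts in state $0$. Its first $k$ steps add $\rho_1,\dots,\rho_k$, one at a time. It then executes the instructions on $y$, and its last $k$ steps subtract $\rho_1,\dots,\rho_k$. Each of these steps reads one register. Between every two of them we insert an \emph{idle} step, which reads nothing and keeps the state. The run ends in state $0$ if and only if $w$ is acceptable.

The variables are $Z=(\sigma,\rho)$, the registers, and one variable $W_\tau$ for each step $\tau$. The variable $W_\tau$ records the state before step $\tau$ and the value read in that step, if any. The schedule is as follows.
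\begin{enumerate}
\item Open $Z$. Open $\rho_1,\dots,\rho_k,y_1,\dots,y_s$. Close $Z$.
\item Open $y_{s+1},\dots,y_{s+t}$.
\item Open and close the $W_\tau$, in order, as a chain.
\item Close the registers in the reverse of the order in which they were opened.
\end{enumerate}
This defines $\mu_w$. The registers are nested, and each contains the whole chain. The variable $Z$ overlaps only the registers that are coordinates of the seed.

Suppose first that only $0$ is acceptable, and let $\nu'$ agree with $\nu_{\mu_0}$ on $\D_k\supseteq\D_3$. Write $\nu'=\nu_{\mu'}$ as in Claim \ref{c3}. Under $\mu_0$, the variable $Z$ matches its registers, each step reads the correct value, consecutive steps follow the transition rule, and the run starts and ends in state $0$. Each of these conditions concerns one variable or an overlapping pair, so they hold surely under $\mu'$. It follows that $w=0$ surely under $\mu'$. The assignment is then determined by $Z$, and $\mu'=\mu_0$.

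It remains to verify the hypothesis of Claim \ref{c4} for the $\mu_w$ with $w$ acceptable. Let $\mathcal V$ be a set of variables as in that claim. If $Z\in\mathcal V$, then all members of $\mathcal V$ are fixed functions of the seed. Otherwise $\mathcal V$ consists of registers and at most two members of the chain, which must be consecutive if there are two.

Let $\mathcal V^*$ be the set of registers that belong to $\mathcal V$ or are read in a step recorded in $\mathcal V$. We have $|\mathcal V^*|\leq k-1$. This is clear if $|\mathcal V|<k$. If $|\mathcal V|=k$, then two members cross, so they record consecutive steps, and one of these steps is idle. Consequently the coordinates of $y$ in $\mathcal V^*$ are uniform and independent of $\rho$, for every $w$.

If $\mathcal V$ records no step, we are done. Otherwise let $z$ be the state before the first step that it records. The values in $\mathcal V$ are a fixed function of $z$ and the values in $\mathcal V^*$. There are two cases.
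\begin{enumerate}
\item The state $z$ occurs before the first instruction or after the last one. Then $z$ is a function of $\rho$, and it is the same function for every acceptable $w$.
\item The state $z$ occurs between two instructions. Then $z$ is the image of $\rho_1+\dots+\rho_k$ under a permutation that depends only on $y$. Some $\rho_i$ lies outside $\mathcal V^*$, so $z$ is uniform and independent of the values in $\mathcal V^*$.
\end{enumerate}
In both cases the distribution on $\mathcal V$ does not depend on $w$. By Claim \ref{c4}, all the $\nu_{\mu_w}$ agree on $\D_k$.

We have reduced unsatisfiability, in polynomial time, to instances of $\textsc{Unique}_k$ with $m=O(t^j)$ types. This proves coNP-hardness. An algorithm with running time $2^{o(m^{1/j})}$ times a polynomial would decide satisfiability in time $2^{o(t)}$, contradicting ETH. \qed

\medskip
Finally, we justify the two remarks made after the theorem. In both constructions there is a marker $x$ whose lower contour set determines $y$, and hence $w$. Different acceptable vectors therefore give different flows, and so different predictions on some unobserved menu. This proves the first remark. For the second, take a formula with $2^{t-1}$ solutions in the construction for part 2. Then $m=O(t^j)$, while at least $2^{t-1}$ edges are used by representations of the same data.

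\subsection{Proof of Theorem \ref{t4}}
Take $j=1$ and fix $x$. Form the matrix whose rows are the vectors $u(L_\pi(x))$ for the types $\pi$ of $\nu$. Among its square submatrices of size equal to its rank, choose one with the largest absolute determinant. Let $I$ be the set of columns of this submatrix, so that $|I|\leq m$. By Cramer's rule, every column is a combination of the columns in $I$ with coefficients in $[-1,1]$. Thus for each $y\neq x$ there is a function
\[
p_y(L)=u_{\{y\}}(L)-\sum_{S\in I}c_{y,S}\,u_S(L),\qquad|c_{y,S}|\leq1,
\]
that vanishes at $L_\pi(x)$ for every type $\pi$ of $\nu$.

Retain the edge $(x,L\cup\{x\})$ if $|p_y(L)|<1/2$ for all $y\neq x$. Two retained sets with the same values $(u_S(L))_{S\in I}$ must be equal. So at most $2^m$ edges are retained for each $x$.

Under any distribution, the expectation of $p_y(L_\pi(x))^2$ is a linear combination of choice probabilities on $\D_3$. The absolute values of the coefficients sum to at most $(m+1)^2$. This expectation is zero under $\nu$, so it is at most $(m+1)^2\delta$ under $\nu'$. By Markov's inequality, $|p_y(L_\pi(x))|\geq1/2$ has probability at most $4(m+1)^2\delta$ under $\nu'$. Summing over the pairs $(x,y)$ completes the proof. \qed

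\begin{thebibliography}{99}
\small
\bibitem[Alon et al.(1986)]{ABI} Alon, N., L. Babai, and A. Itai (1986): ``A fast and simple randomized parallel algorithm for the maximal independent set problem,'' \emph{Journal of Algorithms}, 7.

\bibitem[Barrington(1989)]{Barrington} Barrington, D. A. (1989): ``Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$,'' \emph{Journal of Computer and System Sciences}, 38.

\bibitem[Block and Marschak(1960)]{BM} Block, H. D. and J. Marschak (1960): ``Random orderings and stochastic theories of responses,'' in \emph{Contributions to Probability and Statistics}, Stanford University Press.

\bibitem[Broadbent and Grilo(2022)]{BG} Broadbent, A. and A. B. Grilo (2022): ``QMA-hardness of consistency of local density matrices with applications to quantum zero-knowledge,'' \emph{SIAM Journal on Computing}, 51.

\bibitem[Caradonna and Turansick(2026)]{CT} Caradonna, P. and C. Turansick (2026): ``Identification in stochastic choice,'' arXiv:2602.19950.

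\bibitem[Chang et al.(2026)]{CSZ} Chang, H., K. Saito, and M. Zhu (2026): ``Alternative computational formulations for testing discrete-choice random utility models: Half-space and network-flow formulations,'' arXiv:2611.19177.

\bibitem[Chierichetti et al.(2024)]{CGKPT} Chierichetti, F., M. Giacchini, R. Kumar, A. Panconesi, and A. Tomkins (2024): ``Tight bounds for learning RUMs from small slates,'' \emph{NeurIPS}.

\bibitem[Chierichetti et al.(2018)]{CKT} Chierichetti, F., R. Kumar, and A. Tomkins (2018): ``Discrete choice, permutations, and reconstruction,'' \emph{SODA}.

\bibitem[Doignon and Saito(2023)]{DS} Doignon, J.-P. and K. Saito (2023): ``Adjacencies on random ordering polytopes and flow polytopes,'' \emph{Journal of Mathematical Psychology}, 114.

\bibitem[Falmagne(1978)]{Falmagne} Falmagne, J.-C. (1978): ``A representation theorem for finite random scale systems,'' \emph{Journal of Mathematical Psychology}, 18.

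\bibitem[Farias et al.(2013)]{FJS} Farias, V. F., S. Jagabathula, and D. Shah (2013): ``A nonparametric approach to modeling choice with limited data,'' \emph{Management Science}, 59.

\bibitem[Fiorini(2004)]{Fiorini} Fiorini, S. (2004): ``A short proof of a theorem of Falmagne,'' \emph{Journal of Mathematical Psychology}, 48.

\bibitem[Fishburn(1998)]{Fishburn} Fishburn, P. C. (1998): ``Stochastic utility,'' in \emph{Handbook of Utility Theory}, Kluwer.

\bibitem[Impagliazzo and Paturi(2001)]{IP} Impagliazzo, R. and R. Paturi (2001): ``On the complexity of $k$-SAT,'' \emph{Journal of Computer and System Sciences}, 62.

\bibitem[Ishai et al.(2003)]{ISW} Ishai, Y., A. Sahai, and D. Wagner (2003): ``Private circuits: Securing hardware against probing attacks,'' \emph{CRYPTO}.

\bibitem[Kahle(2010)]{Kahle} Kahle, T. (2010): ``Neighborliness of marginal polytopes,'' \emph{Beitr\"age zur Algebra und Geometrie}, 51.

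\bibitem[Keevash and Sudakov(2005)]{KeS} Keevash, P. and B. Sudakov (2005): ``Set systems with restricted cross-intersections and the minimum rank of inclusion matrices,'' \emph{SIAM Journal on Discrete Mathematics}, 18.

\bibitem[Kilian(1988)]{Kilian} Kilian, J. (1988): ``Founding cryptography on oblivious transfer,'' \emph{STOC}.

\bibitem[Kitamura and Stoye(2018)]{KS} Kitamura, Y. and J. Stoye (2018): ``Nonparametric analysis of random utility models,'' \emph{Econometrica}, 86.

\bibitem[Laurent(2009)]{Laurent} Laurent, M. (2009): ``Sums of squares, moment matrices and optimization over polynomials,'' in \emph{Emerging Applications of Algebraic Geometry}, Springer.

\bibitem[Loomis and Whitney(1949)]{LW} Loomis, L. H. and H. Whitney (1949): ``An inequality related to the isoperimetric inequality,'' \emph{Bulletin of the American Mathematical Society}, 55.

\bibitem[Madarasi(2026)]{Madarasi} Madarasi, P. (2026): ``The complexity of Kemeny aggregation with three rankings,'' arXiv:2607.28588.

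\bibitem[Manski(2007)]{Manski} Manski, C. F. (2007): ``Partial identification of counterfactual choice probabilities,'' \emph{International Economic Review}, 48.

\bibitem[Mao and Wu(2022)]{MW} Mao, C. and Y. Wu (2022): ``Learning mixtures of permutations: Groups of pairwise comparisons and combinatorial method of moments,'' \emph{Annals of Statistics}, 50.

\bibitem[McFadden and Richter(1990)]{MR} McFadden, D. and M. K. Richter (1990): ``Stochastic rationality and revealed stochastic preference,'' in \emph{Preferences, Uncertainty, and Optimality}, Westview Press.

\bibitem[Peters(2026)]{Peters} Peters, D. (2026): ``Kemeny rank aggregation is NP-hard for three voters,'' arXiv:2607.25540.

\bibitem[Turansick(2022)]{T22} Turansick, C. (2022): ``Identification in the random utility model,'' \emph{Journal of Economic Theory}, 203.

\bibitem[Turansick(2025)]{T25} Turansick, C. (2025): ``An alternative approach for nonparametric analysis of random utility models,'' \emph{Journal of Economic Theory}.

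\bibitem[Young(1978)]{Young} Young, H. P. (1978): ``On permutations and permutation polytopes,'' \emph{Mathematical Programming Study}, 8.
\end{thebibliography}

\end{document}
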